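\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supn}[1]{\|#1\|_\infty}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\PPI}{\textsc{ParametricPI}}

\title[Tight smoothed bounds for policy iteration]{Tight smoothed bounds for policy iteration on deterministic discounted and mean-payoff games}
\author{Claude}
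\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loff and Skomra showed that a deterministic mean-payoff game with $n$ vertices and $m$ edges, perturbed by Gaussian noise of standard deviation $\rho$, can be solved with probability $1-\eps$ in $\tilde O(m^{3/2}n^{7/2}/(\eps\rho))$ operations by value iteration, or with $\tilde O(m^{7/2}n^{13/2}/(\eps\rho))$ switches by policy iteration. These games have since been solved in worst-case polynomial time, with very large exponents.

We give a parametric policy iteration algorithm that uses $\tilde O(n^2/\rho)$ switches and $\tilde O(mn/\rho)$ arithmetic operations in expectation. This holds on any graph, for any discount factor, and for the mean payoff. The bound on its number of switches is tight up to logarithmic factors.

We also study the two standard switching rules, started from the worst initial policy. Dantzig's rule needs $\tilde O(n^6/\rho)$ iterations in expectation, for any discount factor. Howard's rule can need $2^{n^{\Omega(1)}}$ iterations with high probability, even when $\rho$ is constant.
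\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Discounted and mean-payoff games}

Two players, Max and Min, move a token forever along the edges of a directed graph with $n$ vertices, $m$ edges and weights $r\in\R^m$. The owner of the current vertex picks the next edge. Min pays Max either the sum of the weights discounted by a factor $\gamma<1$, or their long-run average. In both cases the players have optimal \emph{policies}, which fix one outgoing edge at each of their vertices \cite{Sha53,EM79}. To solve the game is to find such policies. Policy iteration does this by a sequence of \emph{switches}, each of which changes the choice made at one vertex.

\subsection{Smoothed analysis and the previous results}

In the \emph{Gaussian model} of smoothed analysis \cite{ST04}, an adversary picks the graph and base weights $\bar r\in[-1,1]^m$. The input is $r=\bar r+\rho g$, where $g$ is a standard Gaussian vector and $0<\rho\le1$. Loff and Skomra analyzed this model for ergodic graphs \cite{LS24}, and then for all graphs. Below, $\tilde O$ hides logarithmic factors.

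\begin{theorem}[from the main theorem of \cite{LS26}]\label{thm:old}
Let $\rho,\eps<0.3$. With probability at least $1-\eps$, a value iteration algorithm solves the perturbed mean-payoff game in $\tilde O(m^{3/2}n^{7/2}/(\eps\rho))$ operations. With the same probability, policy iteration with an increasing discount factor solves the perturbed discounted or mean-payoff game with $\tilde O(m^{7/2}n^{13/2}/(\eps\rho))$ switches under Dantzig's rule, and with $\tilde O(m^3n^7/(\eps\rho)^2)$ switches under Howard's rule.
\end{theorem}

Independently, Asadi, Chatterjee and Luo \cite{ACL26} bounded the \emph{expected} running time of a similar restarting algorithm, for noise of density at most $\phi$. Their tail estimate for the required discount factor already carries a factor of order $m^2n^2\phi$.

The worst-case picture has changed since then. OpenAI \cite{OAI26} gave a strongly polynomial algorithm for mean-payoff games. The method also applies to $\ell_\infty$-contractions, and hence to stochastic games \cite{Fea26}, and to discounted games with real weights \cite{LXF26}. The best explicit bound for mean-payoff games that we know is $O(m+n^{58.70})$ operations, derived by Comin \cite{Com26} from a search procedure of Hajiaghayi and Mittal. Meanwhile, the standard switching rules are exponential in the worst case: see \cite{Fri11,ZY26} for Howard's rule and \cite{Mei26,QY26} for Dantzig's rule.

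This leaves two tasks for smoothed analysis. The first is to obtain a bound of low degree. The second, posed as the first open question of \cite{LS26}, is to decide whether the standard rules have polynomial smoothed complexity when run directly on the given game. Christ and Yannakakis \cite{CY23} gave a negative answer for Howard's rule in the presence of random transitions.

\subsection{Our main results}

We write
\[
\nu=\frac1\rho+\sqrt{\log n}.
\]
We also consider the \emph{bounded-density model}, in which the weights $r_e\in[-1,1]$ are independent and $r_e$ has a density bounded by $\phi_e$. Here $\phi$ denotes the average of the $\phi_e$. Running times count arithmetic operations and comparisons on real numbers.

\begin{theorem}[first main theorem]\label{thm:main}
There is a parametric policy iteration algorithm that almost surely solves a perturbed game on any graph, for any discount factor or for the mean payoff. In expectation it uses
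\begin{enumerate}
\item $O(n^2\nu\log^{3/2}n)$ switches and $O(mn\nu\log^2n)$ operations in the Gaussian model;
\item $O(mn\phi)$ switches and $O(mn\phi\log^2n)$ operations in the bounded-density model.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

By Markov's inequality, this improves the best running time in Theorem~\ref{thm:old} by a factor of about $m^{1/2}n^{5/2}$. It is below the bound of \cite{Com26} whenever $\rho\ge n^{-55}$. For another comparison, the Zwick--Paterson iteration \cite{ZP96} spends $O(mn/\rho)$ operations just to approximate the mean-payoff values within $\rho$.

\begin{theorem}[tightness]\label{thm:tight}
Let $N$ be large. For $2^{-N}\le\rho\le(\log N)^{-2}$ there is an instance of the Gaussian model with $n,m=\Theta(N)$ on which this algorithm makes $\Omega(n^2/(\rho\sqrt{\log n}))$ switches in expectation. For $(\log N)^2\le\phi\le2^{N-1}$ there is an instance of the bounded-density model with $n,m=\Theta(N)$ on which it makes $\Omega(mn\phi)$ switches. Both claims hold for the mean payoff and for all $\gamma$ close enough to $1$.
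\end{theorem}

In standard policy iteration, Max improves a policy and Min answers with a best response. Dantzig's rule makes the single switch with the largest advantage. Howard's rule makes the best improving switch at every vertex of Max. As is usual in the smoothed analysis of local search, we measure the longest run over all initial policies, so the initial policy may depend on the perturbed weights.

\begin{theorem}[second main theorem]\label{thm:rules}
Consider discounted games in the Gaussian model.
\begin{enumerate}
\item For every graph and every $\gamma$, the longest run of Dantzig's rule has $O(n^6\nu\sqrt{\log n})$ iterations in expectation. For $0<\kappa\le1$, the same bound divided by $\kappa$ holds for the variant of Howard's rule that skips every switch whose advantage is less than $\kappa$ times the largest one.
\item There is $c>0$ such that, for every $\rho$ and infinitely many $n$, some instance with $n$ vertices has the following property. For every $\gamma$ close enough to $1$, with probability $1-o(1)$, the longest run of Howard's rule has at least $2^{n^c}$ iterations.
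\end{enumerate}
\end{theorem}

We do not settle the complexity of Howard's rule from an initial policy fixed before the noise is drawn.

\subsection{Our results versus \cite{LS26}}

The analysis in \cite{LS26} multiplies a worst-case convergence estimate by a condition number of the input. We use no condition number.

\begin{description}
\setlength\itemsep{0.4em}
\item[Contribution 1] We let Max stop the game, add $t$ to every weight, and follow the optimal policies as $t$ grows. This is a two-player relative of the parametric method of Karp and Orlin \cite{KO81}, and of Lemke's algorithm for games \cite{FJS10}. An edge can be switched only when its weight equals a threshold determined by the other weights. Such thresholds go back to the isolation lemma \cite{MVV87} and are central to \cite{LS24}. Our observation is that the threshold moves with $t$ as a difference of two monotone functions, whose relevant range is $O(n)$ for every $\gamma$. The resulting bound has the same form as that of \cite{BCMRR15} for successive shortest paths.

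\item[Contribution 2] We avoid scanning all edges after each switch. An edge is left alone until the values have moved far enough to make it relevant, and the same thresholds bound how often this happens.

\item[Contribution 3] For Dantzig's rule we separate progress on cycles from progress on paths, as Post and Ye \cite{PY15} do for one player. We then use the cone translation argument of \cite{LS26} in the opposite direction, to count nearly optimal policies.

\item[Contribution 4] For Howard's rule we build a game that iterates a Boolean map for as long as the weights of certain cycles keep increasing, however slightly. The initial policy stores solutions of subset-sum problems that cancel the noise on those cycles. The gates and the lane in this game are adapted from Friedmann \cite{Fri11}, and the use of two alternating copies of a circuit comes from Fearnley and Savani \cite{FS18}.
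\end{description}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:alg}--\ref{sec:impl} prove Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:tight}. Sections~\ref{sec:dantzig} and~\ref{sec:howard} prove Theorem~\ref{thm:rules}, and can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on games}

The game graph $G=(V,E)$ has $n\ge3$ vertices. It may have loops, it has no multiple edges, and the set $E_i$ of edges leaving $i$ is nonempty for every $i$. We write $\opt$ for a maximum at a vertex of Max and a minimum at a vertex of Min. For $0<\gamma<1$, the unnormalized value of the discounted game is the unique solution of
\begin{equation}\label{eq:shapley}
v_i=\opt_{e=(i,j)\in E_i}(r_e+\gamma v_j),
\end{equation}
and a pair of policies is optimal exactly when its edges attain these optima \cite{Sha53}.

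Fix any pair of policies. Let $v_i$ be the discounted weight of the play from $i$, and let $\lambda_i$ be the mean weight of the cycle that it reaches. By \cite[Theorem~5.2]{ZP96},
\begin{equation}\label{eq:zp}
\Bigl|v_i-\frac{\lambda_i}{1-\gamma}\Bigr|\le2n\supn r.
\end{equation}
For any $v\in\R^n$ and any simple cycle $C$ of total weight $r(C)$ we have
\begin{equation}\label{eq:cycle}
\sum_{e=(i,j)\in C}(r_e+\gamma v_j-v_i)=r(C)-(1-\gamma)\sum_{i\in C}v_i.
\end{equation}

\subsection{Preliminaries on the noise}

In the bounded-density model we always have $\phi_e\ge1/2$. Up to scaling, the Gaussian model is a mixture of bounded-density models.

\begin{lemma}\label{lem:mixture}
The Gaussian model can be coupled with a random vector $\chi$ so that, given $\chi$, the weights $r/W_\chi$ follow the bounded-density model. Here $W_\chi>0$ and $\phi$ are functions of $\chi$, we have $\Ex\phi^2=O(\nu^2)$, and $\Prob(W_\chi>C_0\rho\nu)\le n^{-2}$ for an absolute constant $C_0$.
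\end{lemma}
\begin{proof}
A coordinate of a uniform point of the unit sphere in $\R^3$ is uniform on $[-1,1]$. So we can write $g_e=\chi_eU_e$, where $\chi_e$ is the norm of a standard Gaussian vector in $\R^3$, $U_e$ is uniform on $[-1,1]$, and all these variables are independent. Take $W_\chi=1+\rho\max_e\chi_e$. Then
\[
\phi_e=\frac{W_\chi}{2\rho\chi_e}\le\frac12+\frac{1/\rho+\max_{f\ne e}\chi_f}{2\chi_e}.
\]
Since $\chi_e^2$ has an exponential tail, $\max_f\chi_f^2$ is $O(\log n)$ in expectation and with probability $1-n^{-2}$. As $\Ex\chi_e^{-2}=1$, we get $\Ex\phi_e^2=O(\nu^2)$, and we conclude by convexity.
\end{proof}

We also use the following change of variables. Let $\theta$ be continuous and piecewise affine on a compact interval, let $I$ be a measurable subset of that interval, and let $X$ have density $f$. Summing over the increasing pieces of $\theta$ gives
\begin{equation}\label{eq:area}
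\Ex\,\#\{t\in I:\theta(t)=X,\ \theta'(t)>0\}=\int_If(\theta(t))\max\{\theta'(t),0\}\,dt.
\end{equation}

\section{Parametric policy iteration}\label{sec:alg}

Fix $\gamma$, and put $L=1/(1-\gamma)$ and $w=\supn r$. For a \emph{time} $t\in\R$ consider the system
\begin{equation}\label{eq:param}
u_i=\max\Bigl\{0,\ \opt_{e\in E_i}p_e\Bigr\},\qquad p_e=r_e+t+\gamma u_j\quad\text{for }e=(i,j).
\end{equation}
We also consider this system on graphs $H$ obtained by deleting edges of $G$, setting $u_i=0$ if $i$ has no outgoing edge. The right-hand side is a contraction in $u$ and is monotone in $u$ and $t$. So there is a unique solution $u^H(t)$, and it is continuous and nondecreasing in $t$. We write $u=u^G$. The \emph{advantage} of $e=(i,j)$ is $a_e=p_e-u_i$.

\begin{definition}[States]
A \emph{state} $\pi$ of $H$ either selects an outgoing edge at a vertex or declares that vertex \emph{stopped}. A vertex is \emph{cyclic} if the path of $\pi$ from it never meets a stopped vertex. Let $u^\pi(t)$ be defined by $u_i=0$ at stopped vertices and $a_e=0$ on selected edges. We say that $\pi$ is \emph{valid for $H$ at $t$} if $u^\pi(t)=u^H(t)$.
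\end{definition}

Thus $\pi$ is valid exactly when the quantities computed from $u^\pi(t)$ satisfy:
\begin{itemize}
\item[(V1)] $u_i\ge0$ for all $i$;
\item[(V2)] $a_e\le0$ on all edges leaving vertices of Max;
\item[(V3)] $a_e\ge0$ on all edges leaving vertices of Min that are not stopped;
\item[(V4)] every stopped vertex of Min that has outgoing edges has one with $a_e\le0$.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $\pi$ be a state of $H$.
\begin{enumerate}
\item If $j$ is cyclic, then $u_j^\pi(t)$ and $t+\gamma u_j^\pi(t)$ have slope $L$. Otherwise their slopes lie in $[0,\min\{n,L\}]$, and $u_j^\pi(t)\le2(n-1)W$ whenever $W\ge\max\{w,t\}$.
\item The times at which $\pi$ is valid form a closed interval, possibly empty. These intervals cover $\R$, so $u^H$ is piecewise affine.
\item Suppose that $\pi$ is valid for $H$ at $t$. If $i$ is not stopped, then $\pi$ stays valid after deleting any unselected edges leaving $i$. If $i$ is stopped, then $\pi$ is valid for $H-E_i$.
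\end{enumerate}
\end{lemma}
\begin{proof}
The number $u_j^\pi(t)$ is the discounted sum of $r_e+t$ along the path from $j$. If $j$ is not cyclic, this path has at most $n-1$ edges. This gives (1). Conditions (V1)--(V3) are affine inequalities in $t$. At a stopped vertex, $a_e=p_e$ is strictly increasing, so each condition (V4) defines a closed half-line. A valid state at $t$ is obtained by stopping where $u_i^H(t)=0$ and selecting an optimal edge elsewhere. This gives (2). Claim (3) is immediate from (V1)--(V4).
\end{proof}

For a state $\pi$ of $G$, consider the $m$ quantities $a_e$, for $e$ not selected, and $u_i$, for $i$ not stopped. We call $r$ \emph{generic} if, for every $\pi$, none of them vanishes identically in $t$ and no two of them vanish at the same $t$.

\begin{lemma}
Almost every $r\in\R^m$ is generic.
\end{lemma}
\begin{proof}
The $m$ quantities are linear forms in $x=r+t\ones$. They are independent, because $x_e=a_e+u_i-\gamma u_j$ recovers $x$ from them. So each one vanishes on a hyperplane, and any two vanish on a subspace $X$ of codimension two. The hyperplanes and the sets $X+\R\ones$ have measure zero.
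\end{proof}

From now on $r$ is generic. The algorithm is given in Figure~\ref{fig:alg}. We call each pass through its loop an \emph{event}. A switch at a stopped vertex is a \emph{release}, and there are at most $n$ of those. The sequence of states does not change if $r$ is multiplied by a positive number.

\begin{figure}[ht]
\begin{footnotesize}
\begin{algorithmic}[1]
\Procedure{ParametricPI}{$G,r,\gamma$}
\State $t\gets-2w$, and $\pi\gets$ the state in which every vertex is stopped
\While{the advantage under $\pi$ of some unselected edge vanishes at a time later than $t$}
\State move $t$ to the first such time, and let $e=(i,j)$ be that edge
\If{$i$ is a stopped vertex of Min and $a_f(t)<0$ for some $f\in E_i$}
\State keep $\pi$
\Else
\State $\pi(i)\gets e$ \Comment{a switch}
\EndIf
\EndWhile
\State \Return $\pi$
\EndProcedure
\end{algorithmic}
\end{footnotesize}
\caption{Parametric policy iteration for discounted games.}\label{fig:alg}
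\end{figure}

\begin{proposition}\label{prop:correct}
The state of \PPI{} is always valid until the next event. There are at most $(n+1)^n+m$ events, all at times in $[-w,w]$, and the output is a pair of optimal policies.
\end{proposition}
\begin{proof}
The initial state is valid, with no event, for $t<-w$. A state that is valid just after one event stays valid until the next, since no advantage changes sign and $u^\pi$ is nondecreasing.

Consider an event $(t,e)$ with $e=(i,j)$. By genericity, $e$ is the only unselected edge of zero advantage, and $u_k(t)>0$ whenever $k$ is not stopped. So the only states valid at $t$ are $\pi$ and the state obtained by selecting $e$. By Lemma~\ref{lem:basic}(2), one of the two is valid just after $t$. If the test in line 5 succeeds, then $\pi$ still satisfies (V1)--(V4). Otherwise the sign change of $a_e$ violates (V2), (V3) or (V4), so the other state is the valid one.

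A state is abandoned only when its interval ends, so it never returns. Each edge causes at most one event at a stopped vertex, because $p_e$ is strictly increasing. This bounds the number of events. For $t>w$ all $p_e$ are positive, so no vertex is stopped. Then all advantages have slope zero and there are no more events. Moreover, \eqref{eq:param} becomes \eqref{eq:shapley} for the weights $r+t\ones$, which have the same optimal policies as $r$.
\end{proof}

\section{Probabilistic analysis of the number of switches}\label{sec:count}

For an edge $e=(i,j)$ and a subgraph $H$ that does not contain $e$, define the \emph{threshold}
\[
\theta_e^H(t)=u_i^H(t)-t-\gamma u_j^H(t).
\]
It does not depend on $r_e$, and its derivative is at most that of $u_i^H$.

\subsection{Bounded densities}

A \emph{tie} of $H$ is a pair $(t,e)$, with $t\in[-1,1]$ and $e$ an edge of $H$, such that some state valid for $H$ at $t$ does not select $e$ but has $a_e(t)=0$. In the bounded-density model every event is a tie of $G$.

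\begin{proposition}\label{prop:ties}
In the bounded-density model, every fixed subgraph $H$ has at most $8mn\phi$ ties in expectation.
\end{proposition}
\begin{proof}
Fix $e=(i,j)$. If the state in a tie $(t,e)$ stops at $i$, then $r_e+t+\gamma u_j^H(t)=0$, which holds for at most one $t$. Otherwise the state is valid for $H'=H-e$, and so $r_e=\theta(t)$, where $\theta=\theta_e^{H'}$.

Condition on the other weights. Almost surely, $r_e$ is not the value of $\theta$ at a breakpoint or at $\pm1$. The solutions of $\theta(t)=r_e$ are then alternately upward and downward crossings. At an upward crossing, the slope of $t+\gamma u_j^{H'}$ is less than that of $u_i^{H'}$, and hence less than $L$. By Lemma~\ref{lem:basic}(1),
\[
u_i^{H'}(t)=r_e+t+\gamma u_j^{H'}(t)\le2n.
\]
By \eqref{eq:area}, the expected number of upward crossings is at most
\[
\phi_e\int_{\{t\,:\,u_i^{H'}(t)\le2n\}}(u_i^{H'})'(t)\,dt\le2n\phi_e,
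\]
because $u_i^{H'}$ is nonnegative and nondecreasing. So $e$ is in at most $2+4n\phi_e\le8n\phi_e$ ties in expectation.
\end{proof}

\subsection{Gaussian noise}

For Gaussian noise we can charge the switches to vertices instead of edges. Let $\psi$ and $\Phi$ be the standard normal density and distribution function.

\begin{lemma}\label{lem:gauss}
Let $z_1,\dots,z_d\in\R$ with $d\le n$, and let $P=\prod_k\Phi(z_k)$. Then
\[
\sum_k\psi(z_k)\prod_{l\ne k}\Phi(z_l)=O\bigl(\sqrt{\log n}\bigr)\cdot\Bigl(P\log n+\frac1n\Bigr).
\]
\end{lemma}
\begin{proof}
Put $Z=\sqrt{2\log n}$. We claim that for all $z$,
\[
\frac{\psi(z)}{\Phi(z)}\le2(1+Z)\log\frac1{\Phi(z)}+\frac1n.
\]
We use the standard bounds $\psi(x)/(1+x)\le\Phi(-x)\le e^{-x^2/2}/2$ for $x\ge0$. If $z>Z$, the left side is at most $2\psi(Z)<1/n$. If $0\le z\le Z$, it is at most $2(1+Z)(1-\Phi(z))\le2(1+Z)\log(1/\Phi(z))$. If $z<0$, it is at most $1+|z|\le2\log2+z^2\le2\log(1/\Phi(z))$. This proves the claim. So the sum in the lemma is at most $2(1+Z)P\log(1/P)+P$. Finally, $P\log(1/P)\le P\log n+1/n$.
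\end{proof}

\begin{proposition}\label{prop:gauss}
In the Gaussian model, \PPI{} makes $O(n^2\nu\log^{3/2}n)$ switches in expectation.
\end{proposition}
\begin{proof}
Let $W=C_0\rho\nu$. By Lemma~\ref{lem:mixture}, Proposition~\ref{prop:ties} and the Cauchy--Schwarz inequality, the outcomes with $W_\chi>W$ contribute at most $8mn\cdot O(\nu)\cdot n^{-1}=O(n^2\nu)$. On the other outcomes $w\le W$. It suffices to show that these contribute $O(n\nu\log^{3/2}n)$ switches at a fixed vertex $i$, apart from its release.

For $h\in E_i$, let $u^h$ and $\theta_e^h$ be the solution and the thresholds of the graph in which $h$ is the only edge leaving $i$. They do not depend on the weights in $E_i\setminus\{h\}$. Put
\[
I_h=\{t\in[-W,W]:0<u_i^h(t)\le2nW\}.
\]

Suppose that $i$ belongs to Max, and consider a switch from $e=(i,j)$ to $h$ at time $t$. By Lemma~\ref{lem:basic}(3), $u=u^h$ at $t$ and just after it. In the new state $a_e$ has negative slope. So $j$ is not cyclic, and $u_i(t)=p_e(t)\le2nW$. Hence
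\begin{equation}\label{eq:cross}
t\in I_h,\qquad r_e=\theta_e^h(t),\qquad(\theta_e^h)'(t)>0,\qquad r_f<\theta_f^h(t)\ \text{ for }f\in E_i\setminus\{e,h\}.
\end{equation}
(Almost surely $t$ is not a breakpoint of $\theta_e^h$.) Condition on the weights outside $E_i\setminus\{h\}$. Let $P_h(t)$ be the conditional probability of the event $\mathcal E_h(t)$ that $r_f<\theta_f^h(t)$ for all $f\in E_i\setminus\{h\}$. Apply \eqref{eq:area} to each $r_e$, average over the remaining weights of $E_i\setminus\{h\}$, and use Lemma~\ref{lem:gauss} with $z_f=(\theta_f^h(t)-\bar r_f)/\rho$. The conditional expected number of pairs $(t,e)$ satisfying \eqref{eq:cross} is then at most
\begin{equation}\label{eq:int}
O\Bigl(\frac{\sqrt{\log n}}\rho\Bigr)\int_{I_h}\Bigl(P_h(t)\log n+\frac1n\Bigr)(u_i^h)'(t)\,dt.
\end{equation}
If $t\in I_h$ and $\mathcal E_h(t)$ holds, then $u^h$ solves \eqref{eq:param} on $G$ near $t$, and $h$ is the unique best edge at $i$. For given $r$ and $t$ this happens for at most one $h$. Therefore
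\[
\sum_h\Ex\int_{I_h}P_h(t)(u_i^h)'(t)\,dt\le\Ex\int_{\{t\,:\,u_i(t)\le2nW\}}u_i'(t)\,dt\le2nW.
\]
Also $\sum_h\frac1n\int_{I_h}(u_i^h)'\le2nW$. So the expectations of \eqref{eq:int} sum over $h$ to $O(nW\rho^{-1}\log^{3/2}n)$, as required.

If $i$ belongs to Min, consider a switch from $h$ to $e$ and use the old state, in which $a_e$ again has negative slope. We get \eqref{eq:cross} with $r_f>\theta_f^h(t)$. The argument is the same, with this inequality in $\mathcal E_h(t)$ and with $-z_f$ in place of $z_f$.
\end{proof}

\section{A fast implementation}\label{sec:impl}

\subsection{Timers}

The \emph{speed} of a vertex is $L$ while it is cyclic and $n$ otherwise. To \emph{inspect} an unselected edge $e=(i,j)$ at time $t$, we compute $p_e$ and $u_i$ and do one of two things.
\begin{itemize}
\item If $\min\{p_e,u_i\}>2nw$, we \emph{discard} $e$ permanently.
\item Otherwise we \emph{reset} $e$: we put it to sleep with a timer of value $|a_e(t)|$. The timer is attached to $j$ if $a_e(t)<0$, and to $i$ otherwise. It runs down at the current speed of that vertex.
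\end{itemize}
By Lemma~\ref{lem:basic}(1) and monotonicity, both ends of a discarded edge stay cyclic until time $w$. Its advantage is then constant, so it causes no event. For a sleeping edge, both $p_e$ and $u_i$ are nondecreasing, and the smaller one grows no faster than the timer runs down. So $a_e$ cannot vanish before the timer expires.

We inspect all edges at the start. To find the next event, set $t^*=\infty$ and go through the timers in the order in which they would expire under the current state. While the next expiry time is at most $t^*$, \emph{wake} that edge, and compute the future zero of its advantage under the current state. If this zero exists and is less than $t^*$, it becomes the new $t^*$. At the end, $t^*$ is the time of the next event, or $\infty$ if there is none. After processing the event, we inspect the awake edges that are not selected, and the edge dropped by the switch, if any.

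The zero of an edge never precedes its expiry time. Hence the timer of every woken edge does expire by the final $t^*$. In particular, between two resets of an edge, its timer expires.

\begin{lemma}\label{lem:ds}
If there are $T$ events and $R$ resets, this implementation uses $O((m+T+R)\log n)$ operations.
\end{lemma}
\begin{proof}
Leave out one edge of each cycle of $\pi$ and store it at its tail. What remains is a rooted forest, which a switch changes by $O(1)$ links and cuts. We store it in two data structures, each with $O(\log n)$ amortized cost per operation.

Dynamic trees \cite{ST83} support link, cut, finding the root, and composing edge labels along the path to the root. We label $e$ by the map $x\mapsto r_e+t+\gamma x$. A composition of such maps is described by three numbers. The value at a root is zero, or is the fixed point of the composition around its cycle. So two path queries give $u_i^\pi$ as an affine function of $t$.

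Euler tour trees \cite{Tar97} support link, cut, changing a key, adding a constant to all keys of a tree, and finding the least key of a tree. We store each timer as a leaf below its vertex. All timers of a tree run at the same speed, so we update them only when the tree is accessed, by one addition. A heap holds the first expiry time of each tree.

For line 5 of the algorithm, each stopped vertex of Min keeps a count of its edges of negative advantage. Thus each event, inspection and waking costs $O(\log n)$. There are at most $m$ discards and at most $R$ wakings.
\end{proof}

\begin{proposition}\label{prop:resets}
In the bounded-density model, the expected number of resets is $O(mn\phi\log n)$.
\end{proposition}
\begin{proof}
We set aside the $m$ initial resets and, at each event, the reset of the edge that caused it or was dropped by it. By Proposition~\ref{prop:ties}, these number $O(mn\phi)$ in expectation. The remaining resets take place at times in $[-1,1]$.

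Fix $e=(i,j)$ and let $K=2n+3$. For a subgraph $H$ define
\[
\Psi^H(t)=nt+\min\{u_i^H(t),K\}+\min\{t+\gamma u_j^H(t),K\}.
\]
Its three terms are nondecreasing, and it grows by at most $13n$ on $[-1,1]$. We claim that two resets of $e$ at times $t<t'$ satisfy
\begin{equation}\label{eq:space}
\Psi^G(t')-\Psi^G(t)\ge\min\{|a_e(t)|,2\}.
\end{equation}
Let $z$ be the function $u_i$ if the timer set at $t$ is attached to $i$, and the function $s\mapsto s+\gamma u_j(s)$ otherwise. As $e$ was not discarded, $z(t)\le2n+1$. The speed of the timer is always either $n$ or $z'$, and the timer expires by $t'$. So $|a_e(t)|\le n(t'-t)+z(t')-z(t)$. This gives \eqref{eq:space} if $z(t')\le K$. Otherwise $\min\{z,K\}$ has grown by at least $2$.

By Lemma~\ref{lem:basic}(3), at each remaining reset of $e$ the state preceding the event is valid for $H=G-e$ or for $H=G-E_i$. Fix one of these two graphs, and count the resets for which it is valid. At those resets $\Psi^G=\Psi^H$ and $a_e=r_e-\theta_e^H$. Condition on all weights other than $r_e$, which fixes $\Psi^H$ and $\theta_e^H$. We split according to $|a_e|$.

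\emph{First case: $|a_e|>1/\phi_e$.} Since $1/\phi_e\le2$, \eqref{eq:space} allows at most $1+13n\phi_e$ such resets.

\emph{Second case: $x<|a_e|\le2x$, where $x=2^{-k}/\phi_e$ and $1\le k\le\lceil\log_2m\rceil$.} Here $|a_e|\le2$, so both $u_i^H$ and $t+\gamma u_j^H$ are at most $K$. Cut $[-1,1]$ into $O(n/x)$ intervals on each of which $\Psi^H$ grows by at most $x$. By \eqref{eq:space}, each interval contains at most one such reset. On the part of an interval where both functions are at most $K$, the threshold $\theta_e^H$ varies by at most $x$. So a reset there forces $r_e$ into a fixed interval of length $5x$, which has probability at most $5x\phi_e$. This gives $O(n\phi_e)$ expected resets for each $k$.

\emph{Third case: $|a_e|\le1/(m\phi_e)$.} The reset follows an event $(t,f)$ with $f\ne e$. If $f$ is an edge of $H$, then $(t,f)$ is a tie of $H$. Otherwise $H=G-E_i$ and $f=(i,l)$ for some $l$, and $t$ is the unique solution of $r_f+t+\gamma u_l^H(t)=0$. So $t$ lies in a set of times that does not depend on $r_e$ and has expected size at most $8mn\phi+m$. For each time in this set, $|r_e-\theta_e^H(t)|\le1/(m\phi_e)$ has probability at most $2/m$. This gives $O(n\phi)$ expected resets.

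In total $e$ has $O(n\phi_e\log n+n\phi)$ expected resets. We sum over $e$.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For discounted games, (2) follows from Propositions~\ref{prop:correct}, \ref{prop:ties} and~\ref{prop:resets} and Lemma~\ref{lem:ds}. The implementation is invariant under scaling, so Lemma~\ref{lem:mixture} gives the running time in (1). Proposition~\ref{prop:gauss} gives the number of switches.

For the mean payoff let $M=(n+1)^n$. In round $k=1,2,\dots$ run \PPI{} with $\gamma_k=1-M^{-4k}$, and halt if the output is optimal for the mean payoff. This can be tested in $O(mn)$ operations \cite[Theorem~4.1]{ZP96}. The first round obeys the stated bounds. By Lemma~\ref{lem:mixture}, it suffices to show that the later rounds cost $O(\phi)$ in expectation in the bounded-density model.

By \eqref{eq:zp}, a player who deviates from the output of round $k$ to another policy gains at most $4n(1-\gamma_k)$ in mean payoff. So the round can fail only if two distinct simple cycles have means that close. For a given pair of cycles, expose last an edge that lies on just one of them. This shows that the pair is that close with probability at most $8n^2m\phi(1-\gamma_k)$. There are at most $M^2$ pairs. By Proposition~\ref{prop:correct}, a round never costs more than $O(Mm\log n)$. So the later rounds have expected cost $\sum_{k\ge1}O(M^{3-4k}n^2m^2\phi\log n)=O(\phi)$.
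\end{proof}

\section{A matching lower bound}\label{sec:lower}

We repeatedly fold a monotone function with the identity $\max\{x,y\}-\min\{x,y\}=|x-y|$. A gadget of this kind was used for priced timed games in \cite{FIS20}.

\begin{proposition}\label{prop:lower}
Let $N$ be large and $2^{-N}\le\eps\le1/(20\log N)$. There is a game with $n,m=\Theta(N)$ and $\supn{\bar r}\le3/4$ on which \PPI{} makes $\Omega(N^2/\eps)$ switches, for every generic $r$ with $\supn{r-\bar r}\le\eps$ and every $\gamma\ge1-\eps/(6n)$.
\end{proposition}
\begin{proof}
Put $b_0=N$ and $b_k=(1/2-3\eps)b_{k-1}-6\eps$. By induction, $b_k+12\eps\ge(1/2-3\eps)^kN$. Let $K$ be the largest integer with $(1/2-3\eps)^KN\ge15\eps$. Then $3\eps\le b_k\le2^{-k}N$ for $k\le K$, and $K\le\log_2(N/\eps)$. Since $\eps K=O(1)$, maximality gives $2^K=\Omega(N/\eps)$.

The vertices $x_0$ and $y_0$ have only loops, of base weights $-1/2$ and $-3/4$. For $1\le k\le K$ let $\ell_k=\lceil b_{k-1}\rceil$. Add a vertex of Max and a vertex of Min, each with edges to $x_{k-1}$ and $y_{k-1}$. Add a path of $\ell_k$ edges from a new vertex $x_k$ to the former, and a path of $\ell_k$ edges from a new vertex $y_k$ to the latter. Each edge of the second path has base weight $b_{k-1}/(2\ell_k)$. Finally, add $N$ vertices of Max, called \emph{observers}, each with edges to $x_K$ and $y_K$. All other base weights are zero. The graph has $\Theta(N)$ vertices and edges.

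Consider the time interval in which $u_{x_0}$ rises from $0$ to $N$. It is contained in $[1/2-\eps,1/2+2\eps]$. During it, $u_{y_0}=0$, no vertex other than $x_0$ and $y_0$ is stopped, and $\supn u\le3n$. So $p_e$ differs from $\bar r_e+t+u_j$ by at most $3\eps/2$. For $D_k=u_{x_k}-u_{y_k}$ this gives
\[
\Bigl|D_k-\Bigl(|D_{k-1}|-\frac{b_{k-1}}2\Bigr)\Bigr|\le3\eps(\ell_k+1)\le\frac{b_{k-1}}2-b_k.
\]
Hence $D_k\le-b_k$ when $D_{k-1}=0$, and $D_k\ge b_k$ when $|D_{k-1}|\ge b_{k-1}$. So $D_1$ crosses the interval $[-b_1,b_1]$. By continuity, each crossing of $[-b_{k-1},b_{k-1}]$ by $D_{k-1}$ yields two crossings of $[-b_k,b_k]$ by $D_k$. Thus $D_K$ makes at least $2^{K-1}$ crossings. As $\gamma b_K>2\eps$, every observer switches during each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
In the Gaussian model take $\eps=3\rho\sqrt{\log N}$, so that $\supn{r-\bar r}\le\eps$ with probability $1-o(1)$. In the bounded-density model use uniform noise on $[-\eps,\eps]$ with $\eps=1/(2\phi)$. The discount factor $\gamma_1$ used for the mean payoff satisfies the hypothesis of Proposition~\ref{prop:lower}.
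\end{proof}

\section{Dantzig's rule in smoothed polynomial time}\label{sec:dantzig}

Standard policy iteration produces policies $\sigma_0,\sigma_1,\dots$ of Max. Let $\tau_k$ be a best response of Min to $\sigma_k$, and let $v^k$ be the discounted value of this pair. The advantage of $e=(i,j)$ is now
\[
a_e^k=r_e+\gamma v_j^k-v_i^k.
\]
It is zero on the edges of $\sigma_k$ and $\tau_k$, and nonnegative on all edges of Min. Let $A_k$ be the largest advantage of an edge of Max. The run ends when $A_k=0$.

\begin{definition}[$\kappa$-greedy run]
Let $0<\kappa\le1$. A run is \emph{$\kappa$-greedy} if every edge that enters the policy in iteration $k$ has advantage at least $\kappa A_k$, and one of them has advantage $A_k$.
\end{definition}

Both rules in Theorem~\ref{thm:rules}(1) give such runs, with $\kappa=1$ for Dantzig's rule. Let $v^*$ be the value of the game. Monotonicity and contraction of \eqref{eq:shapley} give the standard inequalities
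\begin{equation}\label{eq:improve}
v^{k+1}\ge v^k,\qquad v_i^{k+1}\ge v_i^k+a_e^k\ \text{ if $e$ enters at $i$},\qquad v^k\le v^*\le v^k+\frac{A_k}{1-\gamma}\ones.
\end{equation}
Put $W=\max\{1,\supn r\}$ and $\Gamma_k=(1-\gamma)\sum_i(v_i^*-v_i^k)$. Then $\Gamma_k$ is nonincreasing, and $0\le\Gamma_k\le\min\{nA_k,2nW\}$.

\begin{lemma}\label{lem:epoch}
Let $0<\eta\le2W$. Suppose that a $\kappa$-greedy run has $A_k\ge\eta$ for $k_0\le k\le k_1$, and that $\Gamma_{k_0}-\Gamma_{k_1}<\kappa\eta$. Then $k_1-k_0+1=O(n^4W/\eta)$.
\end{lemma}
\begin{proof}
For $k_0\le k\le k_1$ let $S_k$ be the set of vertices switched in iterations $k_0,\dots,k-1$. We claim that every cycle $C$ of $(\sigma_k,\tau_k)$ avoids $S_k$. If not, let $l$ be the last of those iterations that switches a vertex of $C$. The edges of Max on $C$ all belong to $\sigma_{l+1}$. So $a_e^l\ge0$ on $C$, and $a_e^l\ge\kappa\eta$ for some edge of $C$. On the other hand, $a_e^k=0$ on $C$. By \eqref{eq:cycle}, $(1-\gamma)\sum_{i\in C}(v_i^k-v_i^l)\ge\kappa\eta$. Hence $\Gamma_l-\Gamma_k\ge\kappa\eta$, a contradiction.

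Let $j$ lie on a cycle of $(\sigma_k,\tau_k)$. Consider the infinite paths from $j$ that follow $\sigma_{k_0}$ and avoid $S_k$. Min can realize all of them against $\sigma_k$, and by the claim the optimal play is one of them. So $v_j^k$ is their least discounted weight, and it depends only on $j$ and $S_k$. The sets $S_k$ are nested, so at most $n(n+1)$ numbers arise in this way.

Along an edge of $(\sigma_k,\tau_k)$ the value changes by at most $2W$. Hence all the $v_i^k$ lie in a fixed union of $n(n+1)$ intervals of length $4nW$. By \eqref{eq:improve}, no coordinate decreases, and each iteration raises some coordinate by at least $\eta$. So there are at most $n\cdot n(n+1)(4nW/\eta+1)$ iterations.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $0<\eta_0\le1$. A $\kappa$-greedy run has at most $O(n^5W/(\kappa\eta_0))$ consecutive iterations with $A_k\ge\eta_0$.
\end{lemma}
\begin{proof}
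Give iteration $k$ level $0$ if $\Gamma_k<2n\eta_0$, and level $h\ge1$ if $2^hn\eta_0\le\Gamma_k<2^{h+1}n\eta_0$. Put $\eta=2^h\eta_0$. At a nonempty level $h$ we have $A_k\ge\eta$, $\eta\le2W$ and $\Gamma_k<2n\eta$. So the level splits into $O(n/\kappa)$ blocks to which Lemma~\ref{lem:epoch} applies, and it has $O(n^5W/(\kappa2^h\eta_0))$ iterations. We sum over $h$.
\end{proof}

It remains to count the policies whose advantages are all small. Put $\Lambda=\log(2m)$ and $\eta_0=\rho/(n\sqrt\Lambda)$. Let $X$ be the number of pairs $(\sigma,\tau)$ such that $\tau$ is a best response to $\sigma$ and all edges of Max have advantage at most $\eta_0$.

\begin{lemma}\label{lem:near}
In the Gaussian model, $\Ex[WX]=O(\rho\nu)$.
\end{lemma}
\begin{proof}
For $\pi=(\sigma,\tau)$, let $\mathcal P_\pi$ be the set of weights for which $\pi$ is optimal. Let $d_\pi$ be the indicator vector of the edges of Max outside $\sigma$. The value of $\pi$ depends only on the weights of its own edges. This has two consequences. First, the sets $\mathcal P_\pi$ overlap only on hyperplanes. Second, $\pi$ is counted by $X$ exactly when $r\in\mathcal P_\pi+\eta_0d_\pi$.

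Let $\beta=\eta_0/\rho$. Translation by $\eta_0d_\pi$ at most doubles $W$, so a change of variables gives
\[
\Ex\bigl[W;\ r\in\mathcal P_\pi+\eta_0d_\pi\bigr]\le\Ex\bigl[2We^{-\beta\langle g,d_\pi\rangle};\ r\in\mathcal P_\pi\bigr].
\]
Let $Y$ be the sum of $-g_e$ over all edges of Max. Then $-\langle g,d_\pi\rangle\le Y+n\supn g$ for every $\pi$. Summing over $\pi$ and using H\"older's inequality,
\[
\Ex[WX]\le2\,(\Ex W^2)^{1/2}\bigl(\Ex e^{4\beta Y}\bigr)^{1/4}\bigl(\Ex e^{4\supn g/\sqrt\Lambda}\bigr)^{1/4}.
\]
Here $\Ex W^2=O(\rho^2\nu^2)$ and $\Ex e^{4\beta Y}\le e^{8\beta^2m}\le e^8$. By Jensen's inequality, the last expectation is at most $(\Ex e^{4\sqrt\Lambda\supn g})^{1/\Lambda}\le(2me^{8\Lambda})^{1/\Lambda}=e^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}(1)]
No policy repeats, and $X$ counts the optimal pair. So any run has at most $X-1$ iterations with $0<A_k<\eta_0$. They cut it into at most $X$ parts, each bounded by Lemma~\ref{lem:segment}. Hence every $\kappa$-greedy run has length $O(n^5WX/(\kappa\eta_0))$. By Lemma~\ref{lem:near}, the expectation of this bound is $O(n^6\nu\sqrt{\log n}/\kappa)$.
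\end{proof}

\section{A smoothed lower bound for Howard's rule}\label{sec:howard}

\subsection{A game that iterates Boolean maps}

Let $f_0,f_1\colon\{0,1\}^K\to\{0,1\}^K$. Suppose that each condition $f_s(x)_k=b$ is given as a disjunction of \emph{terms}, where a term is a nonempty conjunction of literals $x_{k'}=b'$. Put $T=K+2$, $P=4T+4$ and $Q=2P-1$. The game has two sides $s\in\{0,1\}$, and its base weights are integers of absolute value at most $3P$. We normalize them at the end.

\begin{itemize}
\item \emph{Selectors and gates.} For each side $s$ and position $k\in[K]$, Max owns a \emph{selector} $c_{s,k}$ and two \emph{gates} $d_{s,k,0}$ and $d_{s,k,1}$. Each gate $d=d_{s,k,b}$ has a partner $d^\circ$ owned by Min. The edges $c_{s,k}\to d\to d^\circ\to c_{s,k+1}$ have weight $0$, where $c_{s,K+1}=c_{s,1}$. The edge $d^\circ\to d$ has weight $1$. A gate is \emph{closed} if it points to its partner. We write $o_s=c_{s,1}$.

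\item \emph{Terms.} Each term of the condition $f_s(x)_k=b$ is a vertex of Min. It is entered from $d_{s,k,b}$ by an edge of weight $-P$. For each of its literals $x_{k'}=b'$, it has an edge of weight $0$ to $d_{1-s,k',b'}$.

\item \emph{The lane.} Max owns vertices $l_0,\dots,l_T$. Each has edges to $o_0$ and $o_1$, of weight $P$ for $l_0$ and of weight $0$ for the others. For $i\ge1$ there is an edge $l_i\to l_{i-1}$ of weight $-1$.

\item \emph{Exits.} Every gate has edges to $o_0$ and $o_1$ of weight $-Q$, and an edge to each $l_i$ of weight $4i+3-P-Q$.
\end{itemize}

For $x\in\{0,1\}^K$, the \emph{ring} $C_s(x)$ is the cycle of length $3K$ through the selectors of side $s$, the gates $d_{s,k,x_k}$ and their partners. Its base weight is zero.

\begin{proposition}\label{prop:simulate}
Let $n$ be the number of vertices of this game, and let $\delta>0$. There is $\gamma_0<1$, depending only on $n$ and $\delta$, such that the following holds whenever $\gamma\ge\gamma_0$ and $\supn{r-\bar r}\le1/(100n)$. Let $x^0,\dots,x^R$ satisfy $x^q=f_{q\bmod2}(x^{q-1})$, and put $C^q=C_{q\bmod2}(x^q)$. If $r(C^q)\ge r(C^{q-1})+\delta$ for $1\le q\le R$, then Howard's rule makes at least $R-1$ iterations from some initial policy.
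\end{proposition}
\begin{proof}
Call a policy of Max \emph{$q$-ready} if it follows both $C^q$ and $C^{q-1}$, all other gates point to the lane, and the paths from the lane lead to $C^{q-1}$. A $1$-ready policy exists. We show that for $1\le q<R$, Howard's rule leads from a $q$-ready policy to a $(q+1)$-ready one in at least two iterations.

Put $s=q\bmod2$, $C=C^q$ and $C'=C^{q+1}$. Call the gates of $C'$ \emph{enabled}, and the gates on neither $C$ nor $C'$ \emph{idle}. Call a term \emph{true} if it belongs to a gate of side $1-s$ and $x^q$ satisfies it. A gate has a true term exactly when it is enabled. Time is the number of iterations since the $q$-ready policy.

\emph{Heights.} Let $G^\sigma$ be the graph left to Min by the current policy, and let $v$ be its value. The \emph{height} of $i$ is $v_i-v_{o_s}$, and the \emph{offer} of $e=(i,j)$ is $r_e+\gamma v_j-v_{o_s}$. Howard's rule picks the best offer at each vertex of Max.

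In each policy that we evaluate, the only cycles of $G^\sigma$ are $C$, the two-cycles of closed gates, and, at time $0$, the ring $C^{q-1}$. The two-cycles have mean near $1/2$, while the rings have mean near $0$. So by \eqref{eq:zp}, if $\gamma_0$ is close enough to $1$, Min never settles in a two-cycle. Likewise, at time $0$, every vertex that can reach $C^{q-1}$ in $G^\sigma$ has height below $-10P$. We call such a vertex \emph{sunk}.

From any other vertex, the play follows a simple path $e_0,e_1,\dots$ to $o_s$, and the height is
\[
\sum_h\gamma^h\bigl(r_{e_h}-(1-\gamma)v_{o_s}\bigr).
\]
Here $|(1-\gamma)v_{o_s}|\le1/(100n)$, since this number is an average of weights on $C$. So, for $\gamma_0$ close to $1$, the height is within $1/10$ of the least base weight of a path to $C$ in $G^\sigma$. Offers are within $1/5$ of the corresponding integers. We quote these integers below, since a strict inequality between them decides the true comparison.

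\emph{The first iteration.} At time $0$ the only vertices that are not sunk are those of $C$ and the true terms. So Max keeps $C$. Each enabled gate moves to its best true term, since $-P>-Q$. Every idle gate and every lane vertex moves to $o_s$.

\emph{The invariant.} We claim that the following holds at each time $1\le p\le T$, up to and including the first such time at which all enabled gates are closed.
\begin{itemize}
\item[(a)] The policy follows $C$.
\item[(b)] The vertex $l_i$ points to $l_{i-1}$ for $1\le i<p$. The other lane vertices point to $o_s$.
\item[(c)] Every idle gate points to $o_s$ if $p=1$, and to $l_{p-2}$ if $p\ge2$.
\item[(d)] Every enabled gate is closed or points to its best true term. If $p=1$, none is closed. If $p\ge2$, all selectors of side $1-s$ point to enabled gates.
\end{itemize}
We have proved this for $p=1$. Suppose that it holds at time $p<T$ and that some enabled gate is not closed. The heights are then $0$ on $C$, $-P$ at enabled gates, and $3(p-1)-Q<-P$ at idle gates. The height of $o_{1-s}$ is at most $-P$. The height of $l_i$ is $P-i$ for $i<p$, and $0$ otherwise. This gives (b), and the claims about selectors, at time $p+1$.

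At a gate, the edge to $l_{p-1}$ offers $3p-Q$. This is less than $-P$, and it is more than the offer of any other exit. A true term offers $-P$. Any other term has an edge to an idle or enabled gate, so it offers at most $-2P<3p-Q$. At a gate of $C$, the partner offers $0$, which gives (a). At an idle gate, the partner offers at most $3(p-1)-Q+1$, because Min can return to the gate. This gives (c).

At an enabled gate, the best offer comes from the partner or from a true term. By (a), the values of the true terms have not changed since time $0$. This gives (d). Since values never decrease, it also shows that an enabled gate that closes after time $1$ stays closed.

\emph{Progress.} Let $p\ge2$, and suppose that some enabled gate is not closed. By \eqref{eq:cycle} and \eqref{eq:zp}, the advantages along $C'$ sum to $r(C')-r(C)+O(n^2P(1-\gamma))$. This is positive for $\gamma_0$ close to $1$.

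Suppose that no edge $d\to d^\circ$ of $C'$ has positive advantage. Then Min's best response at $d^\circ$ is never to return to $d$. Indeed, for closed $d$ this would settle in a two-cycle, and otherwise it would give $d\to d^\circ$ an advantage near $1$. So the edges of $C'$ leaving partners have advantage zero, as do those leaving selectors. The sum is then at most zero, a contradiction. Hence some enabled gate that is not closed strictly prefers its partner to its best true term, and it closes.

So all enabled gates are closed at some time $2\le p\le K+2=T$. By (a)--(d), the policy is then $(q+1)$-ready.
\end{proof}

\subsection{Cancelling the noise}

We use the following theorem on random subset sums.

\begin{theorem}[\cite{Lue98}]\label{thm:lueker}
There is a constant $C_1$ such that the following holds for $0<\zeta<1/2$. Given at least $C_1\log(1/\zeta)$ independent uniform variables on $[-1,1]$, with probability at least $1-\zeta$ every point of $[-1/2,1/2]$ is within $\zeta$ of the sum of a subset of them.
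\end{theorem}

\begin{lemma}\label{lem:subset}
Let $J$ be large and let $1\le M\le J^6$ be an integer. Given $MJ^2$ independent standard Gaussians, with probability at least $1-2^{-J}$ every point of $[-M,M]$ is within $4^{-J}$ of the sum of a subset of them.
\end{lemma}
\begin{proof}
The standard Gaussian is a mixture in which the uniform distribution on $[-1,1]$ has weight $2/5$. Form $2M$ groups of $\lfloor J^2/2\rfloor$ variables. Except with probability $e^{-\Omega(J^2)}$, each group has enough uniform samples for Theorem~\ref{thm:lueker} with $\zeta=8^{-J}$. To approximate $z$, approximate $z/(2M)$ in each group. The total error and the additional failure probability are each at most $2M8^{-J}\le4^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}(2)]
Let $J$ be large. The vector $x$ consists of the following $K=O(J^8)$ bits, where $0\le j<J$, $1\le h\le J^3$ and $s\in\{0,1\}$:
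\begin{itemize}
\item \emph{counter bits} $b_j$;
\item \emph{advice bits} $\alpha_{s,j,h}$ and \emph{followers} $y_{j,h}$;
\item $J^8$ \emph{offset bits}.
\end{itemize}
The map $f_s$ adds one to the counter modulo $2^J$, and it copies the advice and offset bits. It sets $y_{j,h}$ to the conjunction of the new $b_j$ and $\alpha_{s,j,h}$. Each output bit has a decision tree with $O(J)$ leaves, so each of its two values is described by $O(J)$ terms. The resulting game has $n_0=J^{O(1)}$ vertices. It does not depend on the values of the advice and offset bits, which enter only through $x^0$.

Suppose first that the integer base weights receive Gaussian noise of standard deviation $\rho_0\le n_0^{-2}$. With probability $1-o(1)$, all the noise is at most $1/(100n_0)$ in absolute value. In units of $\sqrt6\rho_0$ we have
\[
r(C_s(x))=\omega_s+\sum_k\xi_{s,k}x_k,
\]
where $\omega_s=r(C_s(0))$ and the $\xi_{s,k}$ are independent standard Gaussians. With probability $1-o(1)$, all $|\xi_{s,k}|\le J-1$ and $|\omega_s|\le J\sqrt K$.

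Start with the counter and the followers equal to zero. Then $x^q$ has counter value $q$ for $q<2^J$. For $s=q\bmod2$,
\[
r(C^q)=B_s+\sum_jb_jD_{s,j},\qquad D_{s,j}=\xi_{s,b_j}+\sum_h\alpha_{s,j,h}\,\xi_{s,y_{j,h}}.
\]
Here $\xi$ is indexed by the names of the bits, and $B_s$ is $\omega_s$ plus the contribution of the advice and offset bits.

By Lemma~\ref{lem:subset} with $M=J$, with probability $1-o(1)$ we can choose the advice so that $|D_{s,j}-2^{j-J}|\le4^{-J}$ for all $s$ and $j$. With the offset bits equal to zero, we then have $|B_0-B_1|=O(J^5)$. Setting the offset bit $k$ adds $\xi_{0,k}-\xi_{1,k}$ to $B_0-B_1$. By Lemma~\ref{lem:subset} with $M=J^6$, with probability $1-o(1)$ we can choose these bits so that $|B_0-B_1|\le2\cdot4^{-J}$. The lemma covers all targets at once, so it does not matter that the targets depend on the noise. For $1\le q<2^J$ we obtain
\[
r(C^q)-r(C^{q-1})\ge2^{-J}-(2J+2)4^{-J}\ge2^{-J-1}.
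\]
By Proposition~\ref{prop:simulate} with $\delta=2^{-J}\rho_0$, some run of Howard's rule has at least $2^J-2$ iterations.

Finally we pass to the Gaussian model with the given $\rho$. Replace each edge $e$ by a path of $\ell=(6Pn_0^2)^2$ edges, each of base weight $\bar r_e/(3P)\in[-1,1]$. Howard's rule on the new game acts as it does on the old graph with discount factor $\gamma^\ell$, where the weight of $e$ is the discounted sum along its path. Multiply these weights by $3P/\sum_{h<\ell}\gamma^h$, which does not change the run. They become $\bar r_e$ plus independent Gaussian noise of standard deviation
\[
\rho_0=3P\rho\,\frac{(\sum_{h<\ell}\gamma^{2h})^{1/2}}{\sum_{h<\ell}\gamma^h}.
\]
If $\gamma^\ell\ge1/2$, then $\rho/(2n_0^2)\le\rho_0\le\rho/n_0^2$. So the argument above applies for all $\gamma$ close enough to $1$. The new game has $J^{O(1)}$ vertices, which proves the claim.
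\end{proof}

\begin{remark}
For fixed weights, both rules compare finitely many rational functions of $\gamma$. So their runs do not depend on $\gamma$ once it is close enough to $1$, and the limiting rules solve the mean-payoff game. By Fatou's lemma and bounded convergence, both parts of Theorem~\ref{thm:rules} hold for these limiting rules.
\end{remark}

\section{Conclusion and future work}

We determined the smoothed number of switches of parametric policy iteration up to logarithmic factors, and we separated Dantzig's rule from Howard's rule. Several questions remain.

\medskip\noindent\textbf{1.} Our initial policy for Howard's rule encodes solutions of subset-sum problems, and we do not know how to find it efficiently. What is the smoothed complexity of Howard's rule from a fixed initial policy, or with only one player?

\medskip\noindent\textbf{2.} Theorem~\ref{thm:tight} concerns one algorithm. Can perturbed games be solved in time well below $mn$ when $\rho$ is constant? Can a sublinear dependence on $1/\rho$ be combined with a low degree in $n$?

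\medskip\noindent\textbf{3.} We have no matching lower bound for Dantzig's rule. What is the right exponent of $n$?

\medskip\noindent\textbf{4.} We count exact arithmetic operations, and our mean-payoff algorithm uses a discount factor with $\Theta(n\log n)$ bits. It would be useful to obtain the same bounds with numbers of logarithmic length.

\end{document}
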